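# Counting the Coalitions That Block: Tight Bounds for the Fractional Core of Hedonic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population must be split into groups, and any set of people who would all rather be together may break away. Some breakaway group is often unavoidable, so we ask how small the fraction of such groups can be made. Earlier work achieves a fraction $2^{-\Omega(n^{1/3})}$ in two classes of $n$-player hedonic games, anonymous and simple fractional, and leaves the optimal rates open. We show that the optimal rate for unrestricted preferences is $\Theta(\log n/n)$, and that it can be attained from samples. For additively separable games the optimal rate is $2^{-\Theta(\sqrt n)}$, and for anonymous games it is $2^{-\Theta(n^{1/3})}$. Finally, for simple fractional games we achieve $2^{-\Omega(n/\log n)}$, whose exponent is optimal up to the logarithm.

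## 1 Introduction

A manager is reorganizing her engineers into teams. Whatever she decides, a few of them may discover that they would all be happier in a team of their own. She cannot always prevent this. She may still hope that such groups are so rare that people who meet by chance almost never form one. The same concern arises elsewhere:

(a) Legislators form blocs, and any cross-bloc gathering may become a new one.

(b) Households join energy cooperatives, and any set of neighbors may start a rival.

*Hedonic games* model these situations. Each player ranks the coalitions that contain her, and a coalition *blocks* a partition if all of its members strictly prefer it to their assigned groups. The *core*, the set of unblocked partitions, can be empty even for very simple preferences.

Fioravanti et al. (2023b) therefore introduced the *$\varepsilon$-fractional core*, which allows an $\varepsilon$ fraction of all coalitions to block. They achieve $\varepsilon=2^{-\Omega(n^{1/3})}$ for anonymous games and for simple fractional games, whereas an empty core only forces $\varepsilon\ge 2^{-n}$. Their work leaves open the true rates for these two classes, and whether a vanishing $\varepsilon$ is possible for additively separable or unrestricted games. How many blocking coalitions must one tolerate?

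**Our contribution** We obtain the following worst-case rates.

| Preferences | Optimal fraction of blocking coalitions | Results |
|---|---|---|
| Unrestricted | $\Theta(\log n/n)$ | 3.2, 4.1 |
| Anonymous | $2^{-\Theta(n^{1/3})}$ | 3.3 |
| Additively separable | $2^{-\Theta(\sqrt n)}$ | 5.1, 5.4 |
| Simple fractional | between $2^{-n}$ and $2^{-\Omega(n/\log n)}$ | 6.1 |

Only the upper bound in the second row and the lower bound in the last were known. The first row extends to non-uniform distributions over coalitions, and is attained in polynomial time from players' rankings of a small sample.

Our starting point is an idea of Igarashi, Sliwinski, and Zick (2019). The best coalition in a sample is rarely beaten by a fresh draw, however complicated the ranking. One can therefore stabilize a game without learning it, provided that every deviation must beat some such guarantee. In their work an interaction forest ensures this, through the highest vertex of the deviating coalition. We have no interaction graph, and find two substitutes. In unrestricted games, one sampled coalition is near the top for so many players that almost every deviation contains several of them. In additively separable games, we construct a single score that almost every deviation increases, and take the sample with the best score.

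**Related work** Core stability in hedonic games is studied by Banerjee, Konishi, and Sönmez (2001) and Bogomolnaia and Jackson (2002); Aziz et al. (2019) study fractional games. Sliwinski and Zick (2017) define PAC stability for hedonic games, and Jha and Zick (2020) give a general framework for learning solution concepts. Fioravanti et al. (2023a) propose restricting attention to bounded distributions. The work closest to ours is Fioravanti et al. (2023b).

Several ingredients come from other areas. Selecting an outcome that has a high quantile for many voters is a step in the committee algorithm of Jiang, Munagala, and Wang (2020). Our matrix scaling is a truncated relative of radial isotropic position (Barthe 1998; Forster 2002). The rate $\sqrt n$ reflects the tradeoff between dimension and supermajority size identified by Greenberg (1979). Our lower bounds build on Condorcet cycles and on logrolling cycles.

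## 2 Preliminaries

A *hedonic game* consists of players $N=[n]$ and, for each $i$, a weak order $\succeq_i$ on the coalitions containing $i$. For a partition $\pi$ of $N$, let $\pi(i)$ be the part containing $i$. A nonempty coalition $T$ *blocks* $\pi$ if $T\succ_i\pi(i)$ for all $i\in T$. We write $\pi_S$ for the partition into $S$ and singletons. Asymptotic statements concern sufficiently large $n$, and all hidden constants are absolute.

### 2.1 Preference Classes

A game is *anonymous* if each player's ranking depends only on coalition sizes. It is *additively separable* if $i$ ranks by $v_i(S)=\sum_{j\in S\setminus\{i\}}a_{ij}$, for arbitrary real weights $a_{ij}$. It is *simple fractional* if $i$ ranks by $v_i(S)=|S\cap F_i|/|S|$, where $F_i\subseteq N\setminus\{i\}$ is her set of friends. We do not assume symmetry.

### 2.2 The Fractional Core

For a distribution $\mathcal D$ on $2^N$, let
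$$\beta_{\mathcal D}(\pi)=\Pr_{T\sim\mathcal D}[T\text{ blocks }\pi].$$
We denote the uniform distribution by $\mu$, and write $\beta=\beta_\mu$. The *$\varepsilon$-fractional core* consists of the partitions with $\beta(\pi)<\varepsilon$.

A distribution is *$\lambda$-bounded* if $\mathcal D(S)\le\lambda\mathcal D(T)$ for all $S,T$. In that case $\mathcal D\le\lambda\mu$, so every upper bound on $\beta$ transfers to $\beta_{\mathcal D}$ with a factor $\lambda$.

### 2.3 Concentration Inequalities

For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. Besides the Chernoff bound, we use three standard facts.

* **Bounded differences** (McDiarmid 1989). Let $X$ be a function of independent variables, where changing the $j$th variable changes $X$ by at most $c_j$. Each of the events $X\ge\mathbb EX+t$ and $X\le\mathbb EX-t$ has probability at most $\exp(-2t^2/\sum_jc_j^2)$.
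* **Hanson–Wright** (a special case of Rudelson and Vershynin 2013). Let $u$ have independent mean-zero coordinates in $[-1,1]$. Let $M$ be positive semidefinite, with $\|M\|\le1$ and $\operatorname{tr}M\le d$. For an absolute constant $c>0$ and all $0<\kappa\le1$, we have $\Pr[|u^\top Mu-\mathbb Eu^\top Mu|\ge\kappa d]\le2e^{-c\kappa^2d}$.
* **Matrix Hoeffding** (Tropp 2012). Let $X_i$ be independent mean-zero symmetric $n\times n$ matrices, with $X_i^2\preceq Y_i^2$ for fixed symmetric $Y_i$. Then $\Pr[\|\sum_iX_i\|\ge t]\le2n\exp\big(-t^2/(8\|\sum_iY_i^2\|)\big)$.

## 3 Blocking Coalitions from Preference Cycles

We begin with two negative results, which share a construction. Split $N$ into groups $G_1,\dots,G_k$ whose sizes differ by at most one; indices are taken modulo $k$. Let $\mathcal C_1,\dots,\mathcal C_k$ be disjoint families of nonempty coalitions, such that any two coalitions in their union intersect. A player in $G_a$ ranks her coalitions by family,
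$$\mathcal C_a\prec\mathcal C_{a+1}\prec\dots\prec\mathcal C_{a-1},$$
and ranks all other coalitions jointly last.

**Lemma 3.1.** *For every partition $\pi$ there is a $j$ such that every $T\in\mathcal C_j$ disjoint from $G_j$ blocks $\pi$.*

*Proof.* At most one part of $\pi$ belongs to the families. If there is none, any $j$ works. Otherwise choose $j$ so that this part lies in $\mathcal C_{j-1}$. Every player outside $G_j$ prefers $\mathcal C_j$ both to $\mathcal C_{j-1}$ and to coalitions outside the families. ∎

**Theorem 3.2.** *For every $1\le\lambda\le2^n$, there are a hedonic game and a $\lambda$-bounded distribution $\mathcal D$ such that every partition has $\beta_{\mathcal D}(\pi)=\Omega(\log(\lambda n)/n)$.*

*Proof.* Let $k\ge3$ be the least integer with $2^{n/k}\le\lambda k$. The value $\lceil6n/\log_2(\lambda n)\rceil$ satisfies this inequality, so $k=O(n/\log(\lambda n))$.

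We claim that $k2^{-n/k}\le2$. This expression increases with $k$, and $k$ is largest when $\lambda=1$. In that case $k=\Theta(n/\log n)$, the expression is below $1$ at $k-1$, and it grows by a factor $1+o(1)$ from $k-1$ to $k$.

Mark three players in distinct groups. Let $\mathcal C_j$ consist of the coalitions that miss $G_j$, meet every other group, and contain at least two marked players. These families are disjoint, and any two of their members intersect. Increasing events are positively correlated under a product measure (Harris's inequality), so
$$2^{-|G_j|}\ \ge\ \mu(\mathcal C_j)\ \ge\ 2^{-|G_j|}\cdot\frac14\prod_{l\ne j}\big(1-2^{-|G_l|}\big).$$
By the claim, the product is bounded below by a constant. Hence $\mu(\mathcal C_j)=\Theta(2^{-n/k})$.

Let $\mathcal D$ give relative weight $\lambda$ to coalitions in the families, and weight $1$ to the rest. Since $\lambda k2^{-n/k}\ge1$,
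$$\mathcal D(\mathcal C_j)\ge\frac{\lambda\mu(\mathcal C_j)}{1+\lambda\sum_l\mu(\mathcal C_l)}=\Omega(1/k).$$
Lemma 3.1 completes the proof. ∎

The same cycle shows that the known rate for anonymous games cannot be improved.

**Theorem 3.3.** *Every anonymous game has a partition with $\beta(\pi)\le2^{-\Omega(n^{1/3})}$. In some anonymous game, every partition has $\beta(\pi)\ge2^{-O(n^{1/3})}$.*

*Proof.* The first statement is due to Fioravanti et al. (2023b); we include the short argument. With probability $1-2^{-\Omega(n^{1/3})}$, the size of $T$ is within $n^{2/3}$ of $n/2$. Some $\lfloor n^{1/3}/3\rfloor$ players share a favorite size in this window. Put them in a coalition of that size. Any blocking coalition with size in the window must avoid them all.

For the second statement, let $k=\lceil n^{2/3}\rceil$, and let $\mathcal C_j$ consist of all coalitions of size $s_j=\lfloor n/2\rfloor+j$, for $j\in[k]$. The resulting game is anonymous. Put $n'=n-|G_j|=n-O(n^{1/3})$. Lemma 3.1 and the entropy estimate for binomial coefficients give at least
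$$\binom{n'}{s_j}\ge\frac{2^{\,n'-4(s_j-n'/2)^2/n'}}{n'+1}=2^{\,n-O(n^{1/3})}$$
blocking coalitions. ∎

## 4 Stabilizing Unrestricted Hedonic Games

We now match Theorem 3.2, using only players' rankings of sampled coalitions.

**Theorem 4.1.** *Let $\mathcal D$ be $\lambda$-bounded, let $0<\delta<1$, and let $576\ln(2\lambda n)/n\le\varepsilon\le1$. In every hedonic game, Algorithm 1 uses $O(\varepsilon^{-1}\log(n/\delta))$ samples and, with probability at least $1-\delta$, returns a partition with $\beta_{\mathcal D}(\pi)<\varepsilon$.*

*Proof.* Informally, the players hold an approval vote on the sample. A typical deviation contains many supporters of the winner, and few deviations can improve on the winner for so many of them.

> **Algorithm 1: Approval voting on a sample**
>
> 1. Set $\alpha=\varepsilon/8$, $r=\lceil4\ln(n/\delta)\rceil$ and $m=\lceil2r/\alpha\rceil$.
> 2. Draw a list of $m$ independent coalitions from $\mathcal D$.
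> 3. Each player approves her $r$ favorite entries among those containing her, or all such entries if there are fewer than $r$.
> 4. Return $\pi_S$, where $S$ is an entry with the most approvals.

For any nonempty $J\subseteq N$, bounded differences and $\mathcal D\le\lambda\mu$ give
$$\Pr_{T\sim\mathcal D}\big[|T\cap J|<|J|/4\big]\le\lambda e^{-|J|/8}.\tag{1}$$

Call $i$ *active* if $\Pr[i\in T]\ge1/8$, and let $J$ be the set of inactive players. If $J$ is nonempty, Markov's inequality shows that the left side of (1) is at least $1/2$. Thus $|J|\le8\ln(2\lambda)$.

Call $S\ni i$ *top* for $i$ if $\Pr[i\in T\text{ and }T\succ_iS]\le\alpha$. The top coalitions of an active player have total probability at least $\alpha$. This is clear if all her coalitions are top. Otherwise, the coalitions she strictly prefers to her best non-top coalition are all top, and have probability above $\alpha$.

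By the Chernoff bound, an active player sees fewer than $r$ top entries with probability at most $e^{-r/4}\le\delta/n$. Assume that this happens to nobody. Then every active player approves exactly $r$ entries, all top for her. Since $m\le3r/\alpha$, the set $I$ of active players approving the winner $S$ satisfies
$$|I|\ge\frac{r(n-|J|)}m-|J|\ge\frac{\varepsilon n}{24}-2|J|\ge8\ln(2\lambda n).$$

The expected number of players in $I\cap T$ who strictly prefer $T$ to $S$ is at most $\alpha|I|$. If $T$ blocks and $|T\cap I|\ge|I|/4$, this number is at least $|I|/4$. Markov's inequality and (1) yield
$$\beta_{\mathcal D}(\pi_S)\le4\alpha+\lambda e^{-|I|/8}\le\frac\varepsilon2+\frac1{2n}<\varepsilon.\qquad∎$$

**Remark 4.2 (What the algorithm knows).** The algorithm uses no utilities, and knows neither $\mathcal D$ nor $\lambda$. By Theorem 3.2, full information and unlimited computation would improve its worst-case guarantee by only a constant factor.

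## 5 Stabilizing Additively Separable Games

Additive preferences allow a much smaller fraction of blocking coalitions.

**Theorem 5.1.** *Every additively separable game has a partition with $\beta(\pi)\le2^{-\Omega(\sqrt n)}$.*

Say that $T$ *beats* $S$ if every player in $S\cap T$ strictly prefers $T$ to $S$. A coalition that blocks $\pi_S$ beats $S$. We will construct a score that increases along almost every instance of this relation.

A sufficiently small perturbation of the weights preserves all strict preferences, and hence all blocking coalitions. We may therefore assume that every square submatrix of $(a_{ij})$ with disjoint row and column index sets is nonsingular.

Comparisons by a member of $S\cap T$ are unchanged if we rescale her weights, or give her an arbitrary weight for herself. We first use these freedoms to balance the players. Let $f(t)=t$ for $t\le1$, and $f(t)=1+\ln t$ for $t\ge1$. This function is continuously differentiable, and $tf'(t)=\min(t,1)$. We apply functions to symmetric matrices through their eigenvalues.

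**Lemma 5.2.** *For every $0<\alpha<1/3$, there are $s_1,\dots,s_n>0$ and a real $n\times n$ matrix $B$ with $B_{ij}=s_ia_{ij}$ for $i\ne j$, such that*
$$K=f'(BB^\top)B\qquad\text{and}\qquad H=KB^\top=\min(BB^\top,1)$$
*satisfy $K_{ii}=0$ and $H_{ii}=\alpha$ for all $i$.*

*Proof.* Over all choices of the $s_i$ and of the diagonal of $B$, minimize
$$\Psi=\operatorname{tr}f(BB^\top)-2\alpha\sum_i\ln s_i.$$

We check that a minimum exists. Since $f(t)\ge\ln(1+t)$ for $t\ge0$, the trace is at least $\ln\det(\mathrm{Id}+BB^\top)$. By Cauchy–Binet, this determinant is the sum of the squares of all minors of $B$, including the empty minor $1$.

Suppose that $p$ of the $s_i$ exceed $1$. Choose the $\min(p,\lfloor n/2\rfloor)\ge p/3$ rows with the largest $s_i$, and equally many columns with different indices. The corresponding minor shows that
$$\Psi\ge\Big(\frac23-2\alpha\Big)\sum_{s_i>1}\ln s_i+2\alpha\sum_{s_i<1}\ln\frac1{s_i}-C,$$
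where $C$ depends only on the weights $a_{ij}$. Thus all $\ln s_i$ are bounded on each sublevel set of $\Psi$. The $1\times1$ minors then bound the diagonal of $B$, so the sublevel sets are compact.

The gradient of $\operatorname{tr}f(BB^\top)$ with respect to $B$ is $2K$. At a minimum, varying $B_{ii}$ gives $K_{ii}=0$. Multiplying the entire $i$th row by $e^t$ and differentiating at $t=0$ gives $2(KB^\top)_{ii}-2\alpha=0$. ∎

Fix
$$\kappa=\frac1{128},\qquad\alpha=\frac\kappa{\sqrt n},\qquad d=\alpha n=\kappa\sqrt n.$$
Take $B$ from Lemma 5.2, and define the score $\Phi(S)=\mathbf 1^\top B\mathbf 1_S$.

**Lemma 5.3.** *For independent uniform coalitions $S$ and $T$,*
$$\Pr[T\text{ beats }S\text{ and }\Phi(T)\le\Phi(S)]\le2^{-\Omega(\sqrt n)}.$$

*Proof.* We first split $B$ into a part of low rank and a part of small norm. Let $\Pi$ be the orthogonal projection onto the eigenspaces of $BB^\top$ with eigenvalues above $1$. Let $r$ be its rank, and put $A=(\mathrm{Id}-\Pi)B$. Then $H=\Pi+AA^\top$. Writing $A_i$ for the $i$th row of $A$, we get
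$$\|A\|\le1,\qquad\Pi_{ii}+\|A_i\|^2=\alpha,\qquad r+\|A\|_F^2=d.\tag{2}$$
Also $A=(\mathrm{Id}-\Pi)K$, so $A_{ii}=-\langle\Pi e_i,Ke_i\rangle$. Since $KK^\top\preceq H$,
$$\sum_iA_{ii}^2\le\alpha\|K\|_F^2\le\alpha d.\tag{3}$$

Define
$$I=S\cap T,\qquad u=\mathbf 1_T-\mathbf 1_S,\qquad\zeta=\mathbf 1_I-\tfrac14\mathbf 1,\qquad Z=\operatorname{diag}(\zeta).$$
Let $g=Bu=x+y$, where $x=\Pi Bu$ and $y=Au$ are orthogonal. For $i\in I$ we have $u_i=0$, and hence $g_i=s_i(v_i(T)-v_i(S))$. Moreover, $\sum_ig_i=\Phi(T)-\Phi(S)$.

*Typical events.* Each of the following fails with probability $2^{-\Omega(\sqrt n)}$.

(a) $\|H^{1/2}ZH^{1/2}\|\le\kappa$. This matrix equals $\sum_i\zeta_ih_ih_i^\top$, where $h_i=H^{1/2}e_i$. Apply matrix Hoeffding, using $\sum_i(h_ih_i^\top)^2=\alpha H$.

(b) $\zeta^\top H\zeta\le d$. The mean is $3d/16$; apply Hanson–Wright.

(c) $\sum_{i\in I,\,j\notin I}A_{ij}^2\ge\frac3{16}(d-r)-\kappa d$. By (2) and (3), the mean is at least $\frac3{16}(d-r)-\alpha d$. Changing whether $j\in I$ changes the sum by at most $c_j=\|A_j\|^2+\|Ae_j\|^2\le2$. As $\sum_jc_j\le2d$, bounded differences applies with $\sum_jc_j^2\le4d$.

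(d) $\|x\|^2\ge r/2-\kappa d$. We have $\|x\|^2\ge u^\top\Pi'u$, where $\Pi'$ projects onto the span of the $r$ right singular vectors of $B$ with singular values above $1$. The right side has mean $r/2$; apply Hanson–Wright.

(e) $\|y\|_\infty\le\sqrt{\alpha d}$. By (2) and bounded differences, each coordinate violates this bound with probability at most $2e^{-d/2}$.

Events (a)–(c) depend only on $I$. Condition on any $I$ satisfying them. Then $u$ vanishes on $I$, and its other coordinates are independent and uniform on $\{-1,0,1\}$. Each of the following fails with conditional probability $2^{-\Omega(\sqrt n)}$.

(f) $|\zeta^\top y|\le d$. By (b), $\|A^\top\zeta\|^2\le d$; apply bounded differences.

(g) $\sum_{i\in I}y_i^2\ge(d-r)/8-2\kappa d$. The conditional mean is $2/3$ of the sum in (c); apply Hanson–Wright.

(h) $\|\Pi Zy\|\le\kappa\sqrt d$. We have $\Pi=\Pi H^{1/2}$. Since $AA^\top\preceq H$, we can write $A=H^{1/2}U$ with $\|U\|\le1$. By (a), $M=\Pi ZA$ has norm at most $\kappa$, and its rank is at most $d$. Apply Hanson–Wright to $M^\top M/\kappa^2$, whose quadratic form has conditional mean at most $2d/3$.

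*The score increases.* Assume (a)–(h). Since $H^{1/2}x=x=\Pi x$ and $x\perp y$,
$$\begin{aligned}
\sum_{i\in I}g_i^2&=\tfrac14\|x\|^2+x^\top Zx+2x^\top\Pi Zy+\sum_{i\in I}y_i^2\\
&\ge\big(\tfrac14-2\kappa\big)\|x\|^2+\tfrac18(d-r)-3\kappa d\\
&\ge\big(\tfrac18-2\kappa\big)\|x\|^2+\big(\tfrac1{16}-4\kappa\big)d.
\end{aligned}$$
The first inequality uses (a), (g), (h) and $2\sqrt d\,\|x\|\le d+\|x\|^2$. The second applies (d) to $\|x\|^2/8$, and uses $r\le d$. With $R=\|x\|+\sqrt d$, it follows that $\sum_{i\in I}g_i^2\ge R^2/64$.

By (2), $|x_i|=|\langle\Pi e_i,x\rangle|\le\sqrt\alpha\|x\|$. Together with (e), this gives $\|g\|_\infty\le\sqrt\alpha R$. If $T$ beats $S$, then $g_i>0$ for all $i\in I$, so
$$\sum_{i\in I}g_i\ge\frac{\sum_{i\in I}g_i^2}{\|g\|_\infty}\ge\frac R{64\sqrt\alpha}.$$
By (b) and (f), $|\zeta^\top g|\le\|\Pi\zeta\|\|x\|+d\le\sqrt d\,R$. Finally, $\sqrt{\alpha d}=\kappa$, so
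$$\frac14\sum_ig_i=\sum_{i\in I}g_i-\zeta^\top g\ge\frac R{\sqrt\alpha}\Big(\frac1{64}-\kappa\Big)>0.\qquad∎$$

*Proof of Theorem 5.1.* Let $\gamma=2^{-\Omega(\sqrt n)}$ be the bound in Lemma 5.3. Draw $m=\lfloor\gamma^{-1/2}\rfloor$ uniform coalitions, and let $S^*$ be one with the highest score.

Suppose that a fresh coalition $T$ blocks $\pi_{S^*}$. Either $T$ has a strictly higher score than every sample, or it beats a sample whose score is at least its own. The first event has probability at most $1/(m+1)$ by symmetry, and the second at most $m\gamma$. Hence $\mathbb E\,\beta(\pi_{S^*})\le2\sqrt\gamma$. ∎

### 5.1 The Square Root Is Necessary

**Theorem 5.4.** *There is an additively separable game in which every partition has $\beta(\pi)\ge2^{-2\sqrt n-O(1)}$.*

*Proof.* *Idea:* Most players are voters, about whom nobody cares. They are attracted to a coalition containing a few leaders. About $\sqrt n$ further players, called riders, can join this coalition one at a time, each harming only about $\sqrt n$ voters. Once all riders have joined, all voters prefer to start again. A gadget of constant size makes this cycle unavoidable: separated leaders want to reunite, and among united leaders one wants to leave.

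*Construction details:* All unspecified weights are zero. The gadget has three kinds of players.

* **Resources.** There are $1240$ copies of a five-player cycle, in the style of Bogomolnaia and Jackson (2002). Within a copy, player $i\in\mathbb Z_5$ gives weight $2\cdot6200$ to $i+1$, weight $6200$ to $i-1$, and weight $-4\cdot6200$ to each of the other two. She gives weight $-1$ to every resource in another copy.
* **Leaders.** There are $31$ leaders. Leader $c$ has a *perk* $z_c$, and a *favor* $t_{cc'}$ for each leader $c'\ne c$. Perks and favors are themselves players. Her weights are as follows, where $c'$ is any other leader.

| Each resource | $c'$ | $t_{cc'}$ | $t_{c'c}$ | $z_c$ | $z_{c'}$ |
|---|---|---|---|---|---|
| $1$ | $30$ | $10$ | $-10$ | $620$ | $-650$ |

* **Aides.** The aides of $c$ are $z_c$ and the $t_{cc'}$. An aide gives $c$ a sufficiently large integer weight, and copies $c$'s weights for everyone else.

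If $c$ strictly gains by joining a coalition, so does each of her aides in that coalition. Indeed, an aide who was with $c$ has the same gain as $c$, and any other aide acquires the large weight. We may therefore ignore the aides' preferences whenever they accompany their leader.

For a set $X$ of gadget players, define its *value* as
$$w(X)=6\cdot\#\{\text{leaders in }X\}-2\cdot\#\{\text{perks in }X\}.$$

Add $q=\lceil\sqrt n\rceil$ **riders** $b_1,\dots,b_q$, who give each leader weight $1$. The remaining players are **voters**, split as evenly as possible into $q$ types. Voters give weight $6$ to each leader and $-2$ to each perk. Finally, every player gives each rider other than herself weight $1/(2q)$, except that voters of type $j$ give $b_j$ weight $-183$.

*Correctness:* We first analyze the gadget by itself.

**Lemma 5.5.** *Every partition of the gadget satisfies one of the following.*

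*(A) It is blocked by a coalition whose value exceeds both $0$ and the value of every part by at least $2$.*

*(B) One part contains all leaders and has value $184$ or $186$, and the partition is blocked by a coalition of value $4$.*

*Proof.* Every partition of a single five-player cycle is blocked. If two non-adjacent players share a part, each prefers to be alone. Otherwise all parts are singletons or adjacent pairs, so some $i$ is alone, and $\{i-1,i\}$ blocks.

Take such a blocking set in each copy. Their union has at least $1240$ resources, all of whom strictly gain, since a gain of $6200$ outweighs all interactions between copies. Alternatively, let $p$ be the largest number of resources in a part. If $p>5$, take those resources and discard the ones from one of the copies present. At least $p-5$ remain, and they all strictly gain.

Thus there is a set $W$ of at least $\max(1240,p-5)$ resources who all strictly gain in any coalition whose resources are exactly $W$. Call a part *rich* if it has at least $620$ resources. There are at most ten rich parts. Replacing her resources by $W$ costs a leader at most $5$. If her part is not rich, it gains her more than $620$.

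*Case 1: all leaders are in one part $X$.* Suppose that $X$ contains at least two perks. Take $W$, all leaders, and the favors in $X$. Each leader gains at least $30$ from removing the perks, and loses at most $5$ on resources. This proves (A).

Otherwise $w(X)\in\{184,186\}$. Summed over the leaders, each favor contributes zero and each perk contributes a negative amount. Some leader therefore has utility at most $900$, excluding resources. With $W$ and all her own aides, she obtains $300+620=920$, excluding resources. This coalition blocks and has value $4$, proving (B).

*Case 2: the leaders occupy several parts.* Call $c$ *privileged* if her part is rich, contains $z_c$, and contains no other perk. Each part has at most one privileged leader, so there are at most ten. Let $P$ consist of the privileged leaders who are the only leader in their part. Let $Q$ consist of the other privileged leaders.

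Form a coalition $Y$ from $W$, all leaders outside $Q$, and no perks. For $c\notin Q$, include the favor $t_{cc'}$ if one of the following holds:

* $c'\in Q$;
* $c\in P$ and $c'\notin P$;
* $c'\notin Q$, and $c$, $c'$ and $t_{cc'}$ currently share a part.

Fix a leader $c\notin Q$. For each $c'\ne c$, consider the combined contribution of $c'$, $t_{cc'}$ and $t_{c'c}$ to her utility.

* If $c'\notin Q$ shares her part, the contribution is unchanged.
* If $c'\notin Q$ is in another part, it rises from at most $10$ to at least $20$. It rises to $40$ when $c\in P$ and $c'\notin P$.
* If $c'\in Q$, it becomes $10$. This is a loss only if $c'$ shares her part, and the loss is then at most $30$.

If $c\in P$, she gains at least $21\cdot30=630$ from these contributions. She loses at most $620+5$ from her perk and resources, so she strictly gains.

Suppose that $c\notin P$. Every part containing a leader contains one outside $Q$, so the second item gives her a gain of at least $10$. If her part contains another leader's perk, removing all perks gains her at least $30$, which covers any loss in the third item. If not, there is no loss in the third item. In that situation her part can contain her own perk only if it is not rich, and then the resources in $W$ cover its loss. In all cases her net gain is at least $10-5>0$. Thus $Y$ blocks.

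Let $k=|Q|$, so that $w(Y)=6(31-k)\ge126$. If $k=0$, each part has at most $30$ leaders, and (A) follows. Let $k\ge1$. A part with no member of $Q$ has at most $31-2k$ leaders. A part with a member of $Q$ contains a perk and at most $31-\max(1,2k-2)\le31-k$ leaders. Each part therefore has value at most $w(Y)-2$, proving (A). ∎

Now let $\pi$ partition the whole game, and apply Lemma 5.5 to its restriction to the gadget. Gadget weights are integers, and riders contribute at most $1/2$ to anyone's utility. Hence the coalition supplied by the lemma still blocks. We find a blocking coalition $Y$ without voters that all voters, except possibly one type, would strictly gain by joining.

* In case (A), take the supplied coalition. Every voter gains at least $2-1/2$.
* In case (B), let $X$ be the part containing the leaders. If $X$ contains every rider, each voter has utility at most $186-183+1/2<4$. Take the supplied coalition, which has value $4$.
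* In case (B) with some $b_j\notin X$, let $Y$ consist of $b_j$ and the non-voters in $X$. The latter gain $1/(2q)$, and $b_j$ gains by joining the leaders. Consider a voter whose type is not $j$. If she was in $X$, she gains $1/(2q)$. Otherwise her utility rises from at most $1/2$ to at least $184-183=1$.

Nobody gives weight to a voter, so $Y$ together with any set of willing voters blocks $\pi$. There are at least $n-O(1)-q-\lceil n/q\rceil=n-2\sqrt n-O(1)$ willing voters. ∎

## 6 Stabilizing Simple Fractional Games

In simple fractional games, we can give many players at once a guarantee that a random coalition is unlikely to beat.

**Theorem 6.1.** *Every simple fractional game has a partition with $\beta(\pi)\le2^{-\Omega(n/\log n)}$.*

*Proof.* Let $d_i=|F_i|$. Call $T$ *typical* if $0.4n\le|T|\le0.6n$ and $|T\cap F_i|/|T|\le d_i/n+1/40$ for all $i$. By bounded differences, all but a $2^{-\Omega(n)}$ fraction of coalitions are typical.

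Call a player *content* if she strictly prefers no typical coalition to her own part. A partition with $k$ content players has $\beta(\pi)\le2^{-k}+2^{-\Omega(n)}$. At least one of the following three cases applies. Players whom we do not assign form singletons.

*Case 1: at least $n/3$ players have $d_i\le n/10$.* In a typical coalition, such a player has utility at most $d_i/(0.4n)\le1/4$. Take a maximal collection of disjoint pairs, each consisting of such a player and one of her friends.

If there are at least $n/20$ pairs, forming them makes $n/20$ players content. Otherwise the pairs cover a set $U$ of fewer than $n/10$ players. By maximality, more than $n/5$ players outside $U$ have all their friends in $U$. Put $\lfloor n/5\rfloor$ of them in one coalition with $U$. Each obtains at least $d_i/(0.3n)$ and is content.

*Case 2: at least $n/3$ players have $n/10<d_i<0.95n$.* Such a player is content in a coalition with $39$ of her friends and nobody else. We can form these coalitions greedily as long as fewer than $n/20$ players have been used. This makes $\Omega(n)$ players content.

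*Case 3: at least $n/3$ players have $d_i\ge0.95n$.* Let $E_i=N\setminus F_i$, which contains $i$. Player $i$ wishes to minimize her *cost* $|S\cap E_i|/|S|$.

Start with $U=\emptyset$, and process $\lceil n/3\rceil$ of these players in any order. Player $i$ records the current set $E_i'=E_i\setminus U$ and, if it is nonempty, spreads one unit of load evenly over it. A player enters $U$ when her load reaches $10$. At the end all loads are below $11$, and $|U|\le\lceil n/3\rceil/10$.

At least $0.3n$ processed players lie outside $U$. Each has $i\in E_i\setminus U\subseteq E_i'$, and has at least $0.9n$ friends outside $U$. For some power of two $h$, a set $J$ of $\Omega(n/\log n)$ of these players satisfies $h\le|E_i'|<2h$.

Suppose that $h<20$. Form one coalition by including each player outside $U$ independently with probability $0.8$. For each $i\in J$, with probability $\Omega(1)$ this coalition has size at least $0.6n$ and meets $E_i$ exactly in $i$. Such a player is content, since her cost in any $T\ni i$ is at least $1/|T|$. Some outcome therefore has $\Omega(|J|)$ content players.

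Suppose that $h\ge20$. Assign the players outside $U$ independently and uniformly to $q=\lfloor h/10\rfloor\ge2$ parts. Call $i\in J$ *lucky* if her part meets $E_i$ only in $i$ and contains at least $n/(2q)$ friends. The first condition has probability at least $(1-1/q)^{2h}\ge4^{-40}$. The second is independent of the first. It has probability at least $1/2$, because the number of friends is binomial with mean at least $0.9n/q$, and $n/q\ge10$. Fix an outcome whose set $I$ of lucky players has size $k=\Omega(|J|)$.

A lucky player has cost at most $2q/n\le h/(5n)$. If a typical $T$ blocks, every $i\in I\cap T$ therefore has $|T\cap E_i'|<0.12h$. Consequently,
$$X(T):=\sum_{i\in I}\mathbf 1[i\in T]\,\frac{|T\cap E_i'|}{|E_i'|}\le0.12k.$$
However, $\mathbb EX\ge k/4$. Changing whether $j\in T$ changes $X$ by at most
$$c_j=\mathbf 1[j\in I]+\sum_{i\in I:\,j\in E_i'}\frac1{|E_i'|}\le12,$$
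and $\sum_jc_j=2k$. Bounded differences gives $\Pr[X\le0.12k]\le2^{-\Omega(k)}$, as required. ∎

Aziz et al. (2019) give a $40$-player simple fractional game with an empty core. Adding isolated players keeps the core empty, since they can only lower the utilities of the original players. Thus no guarantee below $2^{-n}$ is possible.

## 7 Conclusions and Future Work

Every large hedonic game has a partition that almost no coalition blocks, and a vote on a small sample finds one. The structure of preferences determines how rare the exceptions can be. We have found the optimal rate up to a constant factor for unrestricted games, and up to a constant factor in the exponent for anonymous and additively separable games.

Three questions remain. We have not closed the logarithmic gap in the exponent for simple fractional games. Theorem 5.1 is an existence result, and we do not know whether its rate can be attained in polynomial time. Finally, the fractional core does not require individual rationality, and it would be useful to know how the rates change if no player may prefer to be alone.

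## References

Aziz, H.; Brandl, F.; Brandt, F.; Harrenstein, P.; Olsen, M.; and Peters, D. 2019. Fractional hedonic games. *ACM Transactions on Economics and Computation* 7(2).

Banerjee, S.; Konishi, H.; and Sönmez, T. 2001. Core in a simple coalition formation game. *Social Choice and Welfare* 18.

Barthe, F. 1998. On a reverse form of the Brascamp–Lieb inequality. *Inventiones Mathematicae* 134.

Bogomolnaia, A., and Jackson, M. O. 2002. The stability of hedonic coalition structures. *Games and Economic Behavior* 38.

Fioravanti, S.; Flammini, M.; Kodric, B.; and Varricchio, G. 2023a. PAC learning and stabilizing hedonic games: Towards a unifying approach. *AAAI*. arXiv:2301.13756.

Fioravanti, S.; Flammini, M.; Kodric, B.; and Varricchio, G. 2023b. $\varepsilon$-fractional core stability in hedonic games. *NeurIPS*. arXiv:2311.11101.

Forster, J. 2002. A linear lower bound on the unbounded error probabilistic communication complexity. *Journal of Computer and System Sciences* 65.

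Greenberg, J. 1979. Consistent majority rules over compact sets of alternatives. *Econometrica* 47.

Igarashi, A.; Sliwinski, J.; and Zick, Y. 2019. Forming probably stable communities with limited interactions. *AAAI*. arXiv:1811.04616.

Jha, T., and Zick, Y. 2020. A learning framework for distribution-based game-theoretic solution concepts. *EC*. arXiv:1903.08322.

Jiang, Z.; Munagala, K.; and Wang, K. 2020. Approximately stable committee selection. *STOC*. arXiv:1910.14008.

McDiarmid, C. 1989. On the method of bounded differences. *Surveys in Combinatorics*.

Rudelson, M., and Vershynin, R. 2013. Hanson–Wright inequality and sub-gaussian concentration. *Electronic Communications in Probability* 18.

Sliwinski, J., and Zick, Y. 2017. Learning hedonic games. *IJCAI*.

Tropp, J. A. 2012. User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12.
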